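\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[equation]{Claim}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\om}{\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title[A Rellich identity and $\log k\in VMO$]{A Short Proof of Optimal Poisson Kernel Regularity for H\"older Coefficients in Vanishing Chord-Arc Domains}
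\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bortz, Toro and Zhao: in a bounded vanishing chord-arc domain, the Poisson kernel $k$ of a divergence form elliptic operator with real, H\"older continuous, possibly non-symmetric coefficients satisfies $\log k\in VMO$. The proof consists of a blow-up and one Rellich identity. It uses no perturbation theory and does not assume the case of the Laplacian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the small scale behavior of elliptic measure in domains whose boundary is asymptotically flat and has asymptotically the area of a plane. Kenig and Toro \cite{KT97} proved that in such domains the logarithm of the Poisson kernel of the Laplacian has vanishing mean oscillation. Bortz, Toro and Zhao \cite{BTZa} proved the same for operators with H\"older continuous coefficients. Our purpose is to deduce their theorem directly from classical estimates for solutions.

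We work in $\ree$, $n\ge2$, with an operator $L=-\divg A\nabla$. The matrix $A$ is real, need not be symmetric, and is $\Lambda$-elliptic, meaning that
\[
|A(X)\xi|\le\Lambda|\xi|,\qquad A(X)\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad X,\xi\in\ree .
\]

\begin{theorem}[{\cite[Theorem 1.1]{BTZa}}]\label{main.thm}
Suppose that $A$ is $\Lambda$-elliptic and that, for some $C_A>0$ and $\alpha\in(0,1]$,
\begin{equation}\label{holder.eq}
|A(X)-A(Y)|\le C_A|X-Y|^\alpha,\qquad X,Y\in\ree .
\end{equation}
Let $\om$ be a bounded vanishing chord arc domain (Definition \ref{vcad.def}), let $\sigma=\HH^n|_{\pom}$, and let $\omega$ be the elliptic measure of $L$ in $\om$ with an arbitrary pole $X_0\in\om$. Then $\omega$ and $\sigma$ are mutually absolutely continuous, and $k=d\omega/d\sigma$ satisfies $\log k\in VMO$ (Definition \ref{vmo.def}).
\end{theorem}

Here is the argument in outline. Let $u$ be the Green function. A blow-up shows that near the boundary $\nabla u$ points along the approximate normal, and that its length is determined by the density of $\omega$ at the corresponding scale (Section \ref{green.sect}). Fix a small surface ball $\Delta$, and choose coordinates $(z,t)\in\rn\times\mathbb R$ in which its approximate normal $e$ is vertical. The area bound implies that, on a set $F$ filling most of $\Delta$, the approximate normals stay close to $e$ at all smaller scales. Hence $\nabla u$ is almost vertical throughout a union of very wide cones with vertices in $F$.

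Now normalize $u$ so that it is close to $t$ at the scale of $\Delta$, and apply the Rellich identity to $u-t$ in this union of cones. The identity bounds the vertical derivative of $u-t$ by the horizontal ones, which we have just seen to be small. So $\partial_tu$ is close to $1$ in $L^2$ all the way down to $F$, and $k$ is nearly constant there (Section \ref{proof.sect}). The cutoff needed to localize the identity is harmless, because away from $\Delta$ the cones have left the boundary. To deal with variable coefficients, we glue together the Rellich vector fields of frozen equations on Whitney balls (Section \ref{rellich.sect}). This produces an error with the integrable weight $\dist(\cdot,\pom)^{\alpha-1}$. It also removes the antisymmetric part of $A$, which a constant coefficient equation does not see. A standard real variable lemma, proved in Appendix \ref{vmo.app}, finishes the argument.

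We turn to earlier work. Jerison and Kenig used the Rellich identity to study harmonic measure in \cite{JK80}, and proved $\log k\in VMO$ for the Laplacian in $C^1$ domains in \cite{JK82b}. Kenig and Toro \cite{KT97} combined the latter estimates with the decomposition of Semmes \cite{Sem}. Milakis and Toro \cite{MT} treated H\"older coefficients, with a gap that was identified and filled in \cite{BTZa}. The proof in \cite{BTZa} rests on the perturbation theorems of \cite{AAH,AA}, which descend from the solution of the Kato problem, and then on comparisons between the elliptic measures of several domains, operators and poles. A second approach was developed in \cite{BTZb,BES,DLMb}. It passes through Carleson measure estimates for the Green function \cite{DLMa} and small constant forms of the Fefferman--Kenig--Pipher theorem on weights, and reaches chord arc surfaces by a change of variables and comparison with Lipschitz graph domains. That approach covers the larger Dahlberg--Kenig--Pipher class of coefficients, about which we claim nothing.

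The proof below involves one Green function and one elliptic measure. It uses none of the results just listed, no previously known $A_\infty$ estimate, and no boundary Harnack principle. Apart from textbook material, all that we import is stated in Section \ref{pde.sect}. Several of the ideas are borrowed, however. Lemma \ref{good.lem} is the stopping time behind the Semmes decomposition \cite{Sem,KT97}. The blow-up is of the kind used in \cite{KT03}, and its conclusion is close to the asymptotically optimal doubling of \cite{KT97,MT} and to the gradient estimates for $p$-harmonic functions in \cite{LN}. Rellich estimates for symmetric H\"older coefficients were obtained by Kenig and Shen \cite{KS} through layer potentials and an approximation argument. What this article contributes is the use of the identity for $u-t$ on the cones, and the gluing in Proposition \ref{rellich.prop}.

\section{Preliminaries}

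\subsection{Notation}
We fix $\om$, $A$ and $X_0$ as in Theorem \ref{main.thm}. Since $A$ is bounded, we may assume that $\alpha<1$.
\begin{itemize}
\item For $x\in\pom$ we write $\Delta(x,r)=B(x,r)\cap\pom$. Concentric dilates are denoted by $2B$, $5\Delta$ and so on. The volume of the unit ball of $\rn$ is $b_n$.
\item We put $U=\om\setminus\{X_0\}$ and $\delta(X)=\dist(X,\partial U)$. Near $\pom$, this is the distance to $\pom$.
\item Constants $C$ may depend on $n$, $A$, $\om$ and $X_0$. They never depend on points, radii, or the parameters $\eta$, $K$, $\epsilon$ introduced below.
\item The symbol $o(1)$ denotes a quantity that tends to $0$ as $r\to0$ with these parameters fixed, uniformly in all other variables. Likewise, ``$r$ small'' allows a threshold that depends on the parameters but not on the center of the ball.
\end{itemize}

\begin{definition}[BMO and VMO]\label{vmo.def}
For $f\in L^2(\sigma)$ let
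\[
\|f\|_{BMO}=\sup_\Delta\,\inf_{c\in\mathbb R}\Big(\fint_\Delta|f-c|^2\,d\sigma\Big)^{1/2},
\]
where $\Delta$ runs over all surface balls. We write $f\in VMO$ if $f$ is a limit in this seminorm of uniformly continuous functions on $\pom$.
\end{definition}

\subsection{Vanishing chord arc domains}

\begin{definition}[Vanishing chord arc domains \cite{KT97,BTZa}]\label{vcad.def}
A bounded domain $\om\subset\ree$ is a \textbf{vanishing chord arc domain} if it has the following properties.
\begin{enumerate}
\item For $r$ small and $x\in\pom$, there is a unit vector $\xi$ such that the points $X\in B(x,r)$ with $(X-x)\cdot\xi\ge r/4$ lie in $\om$, and those with $(X-x)\cdot\xi\le-r/4$ lie outside $\om$.
\item For $x\in\pom$ and $r>0$, there is a hyperplane $P$ through $x$ such that the Hausdorff distance between $\Delta(x,r)$ and $P\cap B(x,r)$ is $o(1)\,r$.
\item $\sup_{x\in\pom}\sigma(\Delta(x,r))=(1+o(1))\,b_nr^n$.
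\end{enumerate}
\end{definition}

Choose a positive nondecreasing function $\theta(r)=o(1)$ that dominates the two $o(1)$ terms above. Removing from $B(x,r)$ the closed $\theta(r)r$-neighborhood of $P$ leaves two connected caps that miss $\pom$. By (1), for $r$ small one of them lies in $\om$ and the other lies outside $\overline\om$. Thus $P$ has a unit normal $\nu(x,r)$ such that, for $X\in B(x,r)$,
\begin{equation}\label{flat.eq}
\begin{aligned}
(X-x)\cdot\nu(x,r)>\theta(r)r&\implies X\in\om,\\
(X-x)\cdot\nu(x,r)<-\theta(r)r&\implies X\notin\overline\om .
\end{aligned}
\end{equation}
We fix one such choice. No measurability of $\nu$ will be needed.

We record two consequences. Let $\pi$ be the orthogonal projection onto $P$. A line perpendicular to $P$ at distance less than $(1-2\theta(r))r$ from $x$ meets both caps, and so meets $\Delta(x,r)$. Projections do not increase $\HH^n$, and therefore
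\begin{equation}\label{area.eq}
(1-C\theta(r))b_nr^n\le\HH^n\big(\pi(\Delta(x,r))\big)\le\sigma(\Delta(x,r))\le(1+\theta(r))b_nr^n
\end{equation}
for $r$ small. By compactness, $\sigma(\Delta(x,r))$ is then comparable to $r^n$ for all $r\le\diam\om$. Secondly, for $r$ small and $x,y\in\pom$,
\begin{equation}\label{normals.eq}
|\nu(y,s)-\nu(x,r)|\le8\theta(r)\,r/s\qquad\text{if }B(y,s)\subset B(x,r).
\end{equation}
Indeed, suppose that the left side, call it $d$, is larger, and put $X=y+\frac{s}{2d}(\nu(y,s)-\nu(x,r))$. Then $(X-y)\cdot\nu(y,s)=sd/4>\theta(s)s$, while $(X-x)\cdot\nu(x,r)\le\theta(r)r-sd/4<-\theta(r)r$. This contradicts \eqref{flat.eq}.

The next lemma says that at most points the normal never turns far.

\begin{lemma}[The good set]\label{good.lem}
Fix $\eta\in(0,1/10)$. Let $r$ be small, $x\in\pom$ and $e=\nu(x,21r)$. There is a Borel set $F\subset\Delta(x,r)$ such that $\sigma(\Delta(x,r)\setminus F)=o(1)\,r^n$ and
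\begin{equation}\label{good.eq}
|\nu(y,s)-e|\le\eta\qquad\text{for all }y\in F,\ 0<s\le20r .
\end{equation}
\end{lemma}

\begin{proof}
Put $R=21r$ and $\theta=\theta(R)$, and let $\pi$ be the orthogonal projection along $e$. Call $s\in(0,20r]$ a bad radius for $y\in\Delta(x,r)$ if $|\nu(y,s)-e|>\eta$. By \eqref{normals.eq}, bad radii are smaller than $8\theta R/\eta<r$.

If $y$ has bad radii, choose one, $s$, that exceeds half of their supremum, and put $\Delta_y=\Delta(y,s)$. As $2s$ is not bad, \eqref{normals.eq} gives $\eta<|\nu(y,s)-e|\le\eta+16\theta<1$. Hence $0<\nu(y,s)\cdot e<1-\eta^2/2$. The set $\Delta_y$ lies within distance $\theta s$ of a flat disc of radius $s$ with normal $\nu(y,s)$, and $\pi$ maps this disc onto an ellipsoid of measure $(\nu(y,s)\cdot e)\,b_ns^n$. By \eqref{area.eq}, for $r$ small,
\[
\HH^n(\pi(\Delta_y))\le(1-\eta^2/2+C\theta)b_ns^n\le(1-\eta^2/4)\,\sigma(\Delta_y).
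\]
Vitali's covering lemma selects countably many disjoint balls $\Delta_i$ among the $\Delta_y$ such that the $5\Delta_i$ cover all the $\Delta_y$. They lie in $\Delta(x,R)$, so
\[
\HH^n\big(\pi(\Delta(x,R))\big)\le\sigma(\Delta(x,R))-\frac{\eta^2}{4}\sum_i\sigma(\Delta_i).
\]
Comparing with \eqref{area.eq}, we get $\sum_i\sigma(5\Delta_i)\le C\sum_i\sigma(\Delta_i)\le C\eta^{-2}\theta r^n$. Take $F=\Delta(x,r)\setminus\bigcup_i5\Delta_i$.
\end{proof}

\subsection{Classical PDE estimates}\label{pde.sect}
Besides the Harnack and Caccioppoli inequalities, we need three standard results. Properties (1) and (2) make $\om$ an NTA domain \cite[Section 3]{KT97}. The first two results hold in NTA domains for all real, bounded, elliptic coefficients. They go back to \cite{CFMS,JK82a}; for non-symmetric coefficients see \cite[Section 1]{KKPT} and \cite[Section 2]{HMT}.

Let $G$ be the Green function of $L$ in $\om$. From now on $u=G(X_0,\cdot)$, extended by zero outside $\om$.

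\begin{lemma}[Green function and Riesz formula]\label{riesz.lem}
The function $u$ is continuous and locally $W^{1,2}$ in $\ree\setminus\{X_0\}$. In $U$ it is positive and solves $\divg(A^T\nabla u)=0$. Moreover,
\begin{equation}\label{riesz.eq}
\int_{\pom}\psi\,d\omega=-\int_{\om}A^T\nabla u\cdot\nabla\psi\,dX,\qquad\psi\in C_c^\infty(\ree\setminus\{X_0\}).
\end{equation}
\end{lemma}

In particular $u$ is a subsolution across $\pom$. Also, $\omega$ charges every surface ball. Otherwise $u$ would be a nontrivial nonnegative solution in a ball and would vanish at its center.

\begin{lemma}[Carleson estimate and boundary H\"older continuity]\label{carleson.lem}
There is $\mu>0$ such that, for $r$ small, $x\in\pom$ and $0<s\le r$,
\[
\sup_{B(x,s)}u\le C(s/r)^\mu\,u\big(x+\tfrac r2\nu(x,r)\big).
\]
\end{lemma}

Here $x+\frac r2\nu(x,r)$ serves as the corkscrew point, by \eqref{flat.eq}. For a ball $B$ of radius $\rho$, write $\|f\|_B=\sup_B|f|+\rho^\alpha[f]_{C^\alpha(B)}$.

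\begin{lemma}[Interior Schauder estimate {\cite[Section 8.11]{GT}}]\label{schauder.lem}
Let $\widetilde A$ be $\Lambda$-elliptic and satisfy \eqref{holder.eq}, and let $B$ be a ball of radius at most $\diam\om$. If $f\in C^\alpha(2B)$ and $w\in W^{1,2}(2B)$ solves $\divg(\widetilde A\nabla w)=\divg f$, then
\[
\|\nabla w\|_B\le C\Big(\fint_{2B}|\nabla w|^2\Big)^{1/2}+C\|f\|_{2B}.
\]
\end{lemma}

\section{The gradient of the Green function at small scales}\label{green.sect}

In this section we express $\nabla u$ near the boundary in terms of $\nu(x,r)$ and the positive numbers
\[
\lambda(x,r)=\frac{\omega(\Delta(x,r))}{\sigma(\Delta(x,r))},\qquad a(x,r)=A(x)\nu(x,r)\cdot\nu(x,r)\in[\Lambda^{-1},\Lambda].
\]

\begin{proposition}\label{blowup.prop}
Fix $K\ge2$. For $x\in\pom$ and $X\in\om\cap B(x,Kr)$ with $\delta(X)\ge r/K$,
\[
\frac{a(x,r)}{\lambda(x,r)}\,\nabla u(X)=\nu(x,r)+o(1).
\]
\end{proposition}

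\begin{proof}
Take any admissible sequence $(x_j,r_j,X_j)$ with $r_j\to0$. It suffices to show that the error tends to $0$ along a subsequence. We may assume that $x_j\to x_\infty$, $\nu(x_j,r_j)\to\nu$ and $Z_j:=(X_j-x_j)/r_j\to Z$. Put
\[
\om_j=(\om-x_j)/r_j,\qquad H=\{Y:Y\cdot\nu>0\},\qquad A_0=A(x_\infty).
\]
By \eqref{normals.eq}, $\nu(x_j,Mr_j)\to\nu$ for every fixed $M\ge1$. By \eqref{flat.eq}, each compact subset of $H$ therefore lies in $\om_j$ for large $j$, and each compact subset of $\ree\setminus\overline H$ misses $\om_j$ for large $j$. Since $B(Z_j,1/K)\subset\om_j$, it follows that $Z\in H$.

Let $m_j=u(x_j+r_j\nu)$ and $u_j(Y)=u(x_j+r_jY)/m_j$. The rescaled poles tend to infinity, and the rescaled coefficients converge locally uniformly to $A_0$. As $u_j(\nu)=1$, Harnack's inequality bounds $u_j$ on compact subsets of $H$ for large $j$. Lemma \ref{carleson.lem}, with center $x_j$ and radius $Mr_j$, then bounds $u_j$ on $B(0,M)$, for each $M$. The same lemma at the other boundary points, with radius $r_j$, gives $u_j\le C_M\dist(\cdot,\pom_j)^\mu$ on $B(0,M)$. Together with Caccioppoli's inequality and Lemma \ref{schauder.lem}, these bounds yield a subsequence that converges to a function $u_\infty$ locally uniformly in $\ree$, weakly in $W^{1,2}_{\rm loc}(\ree)$, and in $C^1_{\rm loc}(H)$.

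The limit is continuous and nonnegative, vanishes outside $H$, and solves $\divg(A_0^T\nabla u_\infty)=0$ in $H$. A linear change of variables makes it harmonic. A nonnegative harmonic function in a half-space that vanishes continuously on the boundary is linear \cite[Chapter 7]{ABR}. Since $u_\infty(\nu)=1$, we find $u_\infty(Y)=(Y\cdot\nu)_+$, and so
\begin{equation}\label{gradlimit.eq}
\frac{r_j}{m_j}\nabla u(X_j)=\nabla u_j(Z_j)\to\nu .
\end{equation}

Finally, let $\omega_j(E)=\omega(x_j+r_jE)/(m_jr_j^{n-1})$. By \eqref{riesz.eq}, for $\psi\in C_c^\infty(\ree)$,
\[
\int\psi\,d\omega_j\to-\int_HA_0^T\nu\cdot\nabla\psi\,dY=(A_0\nu\cdot\nu)\int_{\partial H}\psi\,d\HH^n .
\]
The limit measure does not charge the unit sphere, so $\omega_j(B(0,1))\to(A_0\nu\cdot\nu)\,b_n$. By \eqref{area.eq}, this says that $r_j\lambda(x_j,r_j)/m_j\to A_0\nu\cdot\nu$, which is also the limit of $a(x_j,r_j)$. Combining this with \eqref{gradlimit.eq} completes the proof.
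\end{proof}

Taking $K=2$, $r=\delta(X)$ and $x$ a boundary point nearest to $X$, we obtain the following.

\begin{corollary}\label{harnack.cor}
If $X\in\om$ is close enough to $\pom$, then $|\nabla u|\le2|\nabla u(X)|$ on $B(X,\delta(X)/2)$.
\end{corollary}

\section{A Rellich identity for operators with H\"older coefficients}\label{rellich.sect}

Fix a unit vector $e$ and let $S=(A+A^T)/2$. For $X,p\in\ree$ define
\begin{equation}\label{T.eq}
T(X,p)=2(p\cdot e)\,S(X)p-(S(X)p\cdot p)\,e .
\end{equation}
Suppose that $w$ solves $\divg(A(Y)^T\nabla w)=0$, with the coefficients frozen at a point $Y$. Then $w$ is smooth and $\divg(S(Y)\nabla w)=0$, so that
\begin{equation}\label{rellich.eq}
\divg\big[T(Y,\nabla w)\big]=2(\partial_ew)\divg(S(Y)\nabla w)=0 .
\end{equation}
This is the classical Rellich identity. The aim of this section is the following substitute for variable coefficients.

\begin{proposition}\label{rellich.prop}
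Let $v$ solve $\divg(A^T\nabla v)=0$ in $U$, and put $V(X)=T(X,\nabla v(X)-e)$. There is a smooth vector field $W$ on $U$ such that, for all $X\in U$,
\[
|W(X)-V(X)|+\delta(X)\,|\divg W(X)|\le C\delta(X)^\alpha\Big(1+\sup_{B(X,\delta(X)/2)}|\nabla v|\Big)^2 .
\]
The constant is independent of $v$ and $e$.
\end{proposition}

\begin{proof}
Take a Whitney cover of $U$ by balls $B_i=B(Y_i,\rho_i)$ with $\rho_i=\delta(Y_i)/20$ and bounded overlap. Take also a locally finite partition of unity $\chi_i\in C_c^\infty(B_i)$ with $\chi_i\ge0$ and $|\nabla\chi_i|\le C/\rho_i$. Put $m_i=\sup_{4B_i}|\nabla v|$, and let $v_i$ solve
\[
\divg(A(Y_i)^T\nabla v_i)=0\ \text{ in }2B_i,\qquad v_i-v\in W_0^{1,2}(2B_i).
\]
Then $\divg(A(Y_i)^T\nabla(v_i-v))=\divg f_i$, where $f_i=(A-A(Y_i))^T\nabla v$. Lemma \ref{schauder.lem} gives $\|\nabla v\|_{2B_i}\le Cm_i$, so $\|f_i\|_{2B_i}\le C\rho_i^\alpha m_i$ by \eqref{holder.eq}. The energy estimate $\|\nabla(v_i-v)\|_{L^2(2B_i)}\le\Lambda\|f_i\|_{L^2(2B_i)}$ and a second use of Lemma \ref{schauder.lem} yield
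\[
\sup_{B_i}|\nabla v_i-\nabla v|\le C\rho_i^\alpha m_i .
\]

Let $W_i=T(Y_i,\nabla v_i-e)$. The function $v_i(X)-X\cdot e$ solves the frozen equation, so $\divg W_i=0$ by \eqref{rellich.eq}. Since $T$ is quadratic in $p$ and H\"older continuous in $X$,
\[
|W_i-V|\le C\rho_i^\alpha(1+m_i)^2\qquad\text{on }B_i .
\]
Now set $W=\sum_i\chi_iW_i$. Using $\sum_i\chi_i=1$ and $\sum_i\nabla\chi_i=0$, we have
\[
W-V=\sum_i\chi_i\,(W_i-V),\qquad\divg W=\sum_i\nabla\chi_i\cdot(W_i-V).
\]
If $X\in B_i$, then $19\rho_i\le\delta(X)\le21\rho_i$ and $4B_i\subset B(X,\delta(X)/2)$. The estimate follows from the bounded overlap.
\end{proof}

\section{Proof of Theorem \ref{main.thm}}\label{proof.sect}

We do not yet know that $\omega\ll\sigma$, so for now $k$ denotes the density of the absolutely continuous part of $\omega$. By the differentiation theorem for Radon measures, $k(y)=\lim_{s\to0}\lambda(y,s)$ for $\sigma$-a.e.\ $y$. The theorem will follow quickly from the next estimate.

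\begin{proposition}\label{key.prop}
Fix $\eta>0$ sufficiently small. Let $r$ be small, let $x\in\pom$, and let $F\subset\Delta(x,r)$ be the set from Lemma \ref{good.lem}. Then
\[
\int_F\Big|\frac{k}{\lambda(x,r)}-1\Big|^2d\sigma\le C\eta^2r^n .
\]
\end{proposition}

\begin{proof}
After a rigid motion, $x=0$ and $e=\nu(x,21r)$ is the last coordinate vector. We write $X'$ for the component of a vector $X$ orthogonal to $e$, and identify $e^\perp$ with $\rn$. Note that $\nu(x,r)=e+o(1)$ by \eqref{normals.eq}. Put
\[
v=\frac{a(x,r)}{\lambda(x,r)}\,u,\qquad p=\nabla v-e .
\]
For $y\in F$ let $\Gamma_y=\{X:(X-y)\cdot e>3\eta|X'-y'|\}$. The set $F$ is nonempty, and the union of these cones is
\[
\Gamma=\{(z,t):t>g(z)\},\qquad g(z)=\inf_{y\in F}\big(y\cdot e+3\eta|z-y'|\big).
\]
The function $g$ is $3\eta$-Lipschitz, and $g\ge-r$.

\begin{claim}\label{cone.cl}
Let $y\in F$, $X\in\Gamma_y\cap B(0,9r)$ and $s=2|X-y|$. Then $X\in\om$, $\delta(X)\ge\eta s/4$, and
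\begin{equation}\label{cone.eq}
|\nabla v(X)-qe|\le C\eta q,\qquad\text{where }q=\lambda(y,s)/\lambda(x,r).
\end{equation}
\end{claim}

To prove the claim, note that $s<20r$ and $(X-y)\cdot e\ge2\eta|X-y|=\eta s$. By \eqref{good.eq}, $(X-y)\cdot\nu(y,s)\ge\eta s/2$. Since $\theta(s)<\eta/4$ for $r$ small, \eqref{flat.eq} shows that $B(X,\eta s/4)\subset\om$. Proposition \ref{blowup.prop} at $(y,s)$, with $K=4/\eta$, now gives
\[
\nabla v(X)=q\,\frac{a(x,r)}{a(y,s)}\,\big(\nu(y,s)+o(1)\big).
\]
Here $|\nu(y,s)-e|\le\eta$, and hence $|a(x,r)/a(y,s)-1|\le C\eta+o(1)$ by \eqref{holder.eq}. This proves the claim.

\smallskip
\noindent\emph{Step 1: consequences of the claim.}
First, $\Gamma\cap B(0,9r)\subset\om$. A point $y\in F$ satisfies $g(y')\le y\cdot e$ and is not in $\om$, so $F$ lies on the graph of $g$. If $X=(z,g(z)+h)\in B(0,4r)$ with $h>0$, then $h<5r$ and $B(X,h/2)\subset\Gamma\cap B(0,9r)$. Therefore
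\begin{equation}\label{height.eq}
h/2\le\delta(X)\le4r .
\end{equation}
Next, for $\eta$ small, \eqref{cone.eq} gives $q\le2|\nabla v|$, and thus
\begin{equation}\label{tangential.eq}
|p'|\le C\eta(1+|p|)\qquad\text{in }\Gamma\cap B(0,4r).
\end{equation}
Finally, if $X\in\Gamma$ and $3r\le|X|<4r$, then $s\ge4r$ in the claim, so $\delta(X)\ge\eta r$. Proposition \ref{blowup.prop} at $(x,r)$, with $K=1/\eta$, shows that
\begin{equation}\label{annulus.eq}
p=o(1)\qquad\text{in }\Gamma\cap B(0,4r)\setminus B(0,3r).
\end{equation}

\smallskip
\noindent\emph{Step 2: a lower bound for the Rellich flux.}
Let $V$ and $W$ be the fields given by Proposition \ref{rellich.prop} for $v$ and $e$. By Corollary \ref{harnack.cor},
\begin{equation}\label{W.eq}
|W-V|+\delta\,|\divg W|\le C\delta^\alpha(1+|p|^2)\qquad\text{in }\Gamma\cap B(0,4r).
\end{equation}
From \eqref{T.eq} we get $|V|\le3\Lambda|p|^2$. Because $S$ is symmetric, the mixed terms in $V\cdot e$ cancel:
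\[
V\cdot e=(Se\cdot e)(p\cdot e)^2-Sp'\cdot p'\ge\Lambda^{-1}|p|^2-2\Lambda|p'|^2 .
\]
Let $N=(-\nabla g,1)$, so that $|N-e|\le3\eta$ wherever $N$ is defined. By \eqref{height.eq}, \eqref{tangential.eq} and \eqref{W.eq}, in $\Gamma\cap B(0,4r)$ we have
\begin{equation}\label{flux.eq}
W\cdot N\ge(\Lambda^{-1}-C\eta)|p|^2-C(\eta^2+r^\alpha)(1+|p|^2)\ge\frac{|p|^2}{2\Lambda}-C\eta^2,
\end{equation}
provided that first $\eta$ and then $r$ are small.

\smallskip
\noindent\emph{Step 3: integration.}
Choose $\varphi\in C_c^\infty(B(0,4r))$ with $0\le\varphi\le1$, $\varphi=1$ on $B(0,3r)$ and $|\nabla\varphi|\le C/r$. For $0<h<5r$ define
\[
I(h)=r^{-n}\int_{\rn}(\varphi|p|^2)(z,g(z)+h)\,dz,\qquad J(h)=\sup_{h\le\tau<5r}I(\tau).
\]
The set $\supp\varphi\cap\{t\ge g(z)+h\}$ is a compact subset of $U$. Hence $J(h)<\infty$, and the divergence theorem applies to $\varphi W$ above the graph of $g+h$:
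\[
\int_{\rn}(\varphi W)(z,g(z)+h)\cdot N(z)\,dz=-\int_{\{t>g+h\}}\big(\nabla\varphi\cdot W+\varphi\divg W\big)\,dX .
\]
The left side is at least $r^n\big(I(h)/(2\Lambda)-C\eta^2\big)$, by \eqref{flux.eq}. At points of $\Gamma$ where $\nabla\varphi\ne0$ we have $W=o(1)$, by \eqref{annulus.eq} and \eqref{W.eq}, so the first term on the right contributes $o(1)\,r^n$. For the second term, \eqref{height.eq} and \eqref{W.eq} give
\[
\int_{\{t>g+h\}}\varphi\,|\divg W|\,dX\le Cr^n\int_h^{5r}\tau^{\alpha-1}(1+I(\tau))\,d\tau\le Cr^{n+\alpha}(1+J(h)).
\]
Thus, for $r$ small, $I(h)\le C\eta^2+Cr^\alpha J(h)$ for all $h\in(0,5r)$. Since $J$ is nonincreasing, the same bound holds with $J(h)$ on the left. Absorbing the last term, we conclude that
\begin{equation}\label{I.eq}
I(h)\le C\eta^2\qquad\text{for all }h\in(0,5r).
\end{equation}

\smallskip
\noindent\emph{Step 4: return to the boundary.}
Let $y\in F$ and $0<h<r$. The point $y+he=(y',g(y')+h)$ lies in $\Gamma_y\cap B(0,2r)$, where $\varphi=1$. At this point \eqref{cone.eq} gives $|q-1|\le|p|+C\eta q$, with $q=\lambda(y,2h)/\lambda(x,r)$. For $\eta$ small it follows that $|q-1|\le2|p|+C\eta$. Now integrate over $F$. As $F$ lies on the graph of $g$, the area formula and \eqref{I.eq} yield
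\[
\int_F\Big|\frac{\lambda(y,2h)}{\lambda(x,r)}-1\Big|^2d\sigma(y)\le Cr^n\big(I(h)+\eta^2\big)\le C\eta^2r^n .
\]
Letting $h\to0$ and using Fatou's lemma proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
Let $\epsilon\in(0,1/2]$. By Lemma \ref{good.lem}, Proposition \ref{key.prop} and Chebyshev's inequality, the part of $\Delta(x,r)$ where $|k/\lambda(x,r)-1|>\epsilon/2$ has measure at most $(C\eta^2\epsilon^{-2}+o(1))\,r^n$. Choosing $\eta$ in terms of $\epsilon$, we find $r_\epsilon>0$ such that
\begin{equation}\label{measure.eq}
\sigma\Big(\Big\{y\in\Delta(x,r):\Big|\frac{k(y)}{\lambda(x,r)}-1\Big|>\frac\epsilon2\Big\}\Big)\le\epsilon\,\sigma(\Delta(x,r))
\end{equation}
for all $x\in\pom$ and $r\le r_\epsilon$.

Take first $\epsilon=1/2$. Then \eqref{measure.eq} shows that $\{k=0\}$ has no point of density, so $k>0$ $\sigma$-a.e. It also shows that $\int_\Delta k\,d\sigma\ge\omega(\Delta)/4$ for every small surface ball $\Delta$. If $Z$ is a $\sigma$-null Borel set carrying the singular part of $\omega$, this reads $\omega(\Delta\setminus Z)\ge\omega(\Delta)/4$. Hence $Z$ has no point of density with respect to $\omega$, and $\omega(Z)=0$ by the Lebesgue--Besicovitch theorem. So $\omega$ and $\sigma$ are mutually absolutely continuous, and $k=d\omega/d\sigma$.

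For general $\epsilon$, we have $|\log k-\log\lambda(x,r)|\le\epsilon$ on $\Delta(x,r)$ outside the set in \eqref{measure.eq}. Lemma \ref{vmo.lem} below gives $\log k\in VMO$.
\end{proof}

\appendix
\section{From small oscillation in measure to VMO}\label{vmo.app}

The following lemma combines results of John \cite{Joh} and Str\"omberg \cite{Str} with Sarason's description of $VMO$ \cite{Sar}; see \cite{Kor} for the corresponding theory of weights. Those sources work in Euclidean space, so we include a proof for surface balls.

\begin{lemma}\label{vmo.lem}
Let $f$ be measurable and finite $\sigma$-a.e., and let a number $c_\Delta$ be given for each surface ball $\Delta$. Suppose that for every $\epsilon>0$ there is $r_\epsilon>0$ such that
\[
\sigma(\{y\in\Delta:|f(y)-c_\Delta|>\epsilon\})\le\epsilon\,\sigma(\Delta)
\]
whenever $\Delta$ has radius at most $r_\epsilon$. Then $f\in VMO$.
\end{lemma}

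\begin{proof}
Fix a small $\epsilon$. We may assume that $r_\epsilon\le\diam\om$. We first show that
\begin{equation}\label{osc.eq}
\fint_\Delta|f-c_\Delta|^2\,d\sigma\le19\epsilon^2\qquad\text{if $\Delta$ has radius at most $r_\epsilon/2$.}
\end{equation}
Truncating $f$ and all the $c_\Delta$ at heights $\pm M$ preserves the hypothesis. By Fatou's lemma we may therefore assume that they are uniformly bounded. The supremum $b$ of the averages in \eqref{osc.eq} is then finite.

Let $\Delta=\Delta(x,r)$ with $r\le r_\epsilon/2$, and let $E=\{y\in2\Delta:|f(y)-c_{2\Delta}|>\epsilon\}$, so that $\sigma(E)\le C\epsilon\sigma(\Delta)$. Call a ball $\Delta'=\Delta(y,s)$, with $y\in\Delta$ and $s\le r$, light if $\sigma(E\cap\Delta')\le\sigma(\Delta')/2$. A light ball contains a point where $f$ is within $\epsilon$ of both $c_{\Delta'}$ and $c_{2\Delta}$, so $|c_{\Delta'}-c_{2\Delta}|\le2\epsilon$. As $\epsilon$ is small, all the balls $\Delta(y,r)$ with $y\in\Delta$ are light, including $\Delta$ itself. Thus $|f-c_\Delta|\le3\epsilon$ on $\Delta\setminus E$, and $|c_{\Delta'}-c_\Delta|\le4\epsilon$ for every light $\Delta'$.

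For each point of density $y\in\Delta$ of $E$, take the largest $s\in\{r/5,r/25,\dots\}$ for which $\Delta(y,s)$ is not light. Vitali's lemma selects disjoint balls $\Delta_i$ among these such that the $5\Delta_i$ cover almost all of $E\cap\Delta$. Each $5\Delta_i$ is light, and $\sum_i\sigma(5\Delta_i)\le C\sigma(E)\le C\epsilon\sigma(\Delta)$. Hence
\[
\int_\Delta|f-c_\Delta|^2\,d\sigma\le9\epsilon^2\sigma(\Delta)+\sum_i(2b+32\epsilon^2)\,\sigma(5\Delta_i)\le\big(9\epsilon^2+C\epsilon(b+\epsilon^2)\big)\sigma(\Delta).
\]
Taking the supremum over $\Delta$ gives $b\le19\epsilon^2$ once $C\epsilon\le1/2$. This proves \eqref{osc.eq}. In particular $f\in L^2(\sigma)$.

Now let $\rho=r_\epsilon/4$, and let $f_\rho(y)$ be the average of $f$ with respect to the measure $(\rho-|y-z|)_+\,d\sigma(z)$. The function $f_\rho$ is continuous on the compact set $\pom$. By \eqref{osc.eq}, $|f_\rho-c_{\Delta(x,2\rho)}|\le C\epsilon$ on $\Delta(x,\rho)$ for every $x\in\pom$. Using \eqref{osc.eq} again, we see that $f-f_\rho$ has $L^2$ mean oscillation at most $C\epsilon$ on balls of radius at most $\rho$, and also that
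\[
\fint_{\Delta(x,\rho)}|f-f_\rho|^2\,d\sigma\le C\epsilon^2 .
\]
The last bound extends to all larger surface balls, since one of radius $r>\rho$ is covered by $C(r/\rho)^n$ surface balls of radius $\rho$. Therefore $\|f-f_\rho\|_{BMO}\le C\epsilon$, and the lemma follows.
\end{proof}

\end{document}
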